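\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cG}{\mathscr G}
\newcommand{\cS}{\mathscr S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
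\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Rem*}{Remark}

\title{The existence problem for semistable decorated bundles and quiver sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary reductive group and representation, we determine, up to a bounded factor, the degrees and stability parameters for which semistable decorated principal bundles exist. The criterion is a finite dimensional moment map equation which does not depend on the base manifold. It also gives optimal bounds for Harder--Narasimhan types and an optimal Bogomolov inequality. For arbitrary quivers, we characterize exactly the types which occur on all curves.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group, $V$ a representation of $G$, and $(X,H)$ a polarized projective manifold. A decorated principal bundle is a principal $G$-bundle $\cP$ on $X$ together with a section $\phi$ of the associated bundle with fibre $V$, possibly twisted by line bundles. Such pairs have a notion of semistability which depends on a central parameter $\tau$. The Kobayashi--Hitchin correspondence (\cite{Ba}, \cite{AG}) relates it to the vortex equation
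$$
\sqrt{-1}\,\Lambda F+\mu(\phi)=\tau,
$$
where $\mu$ is the moment map of $V$. Schmitt constructed the moduli spaces, for products of general linear groups and in particular for all quivers in \cite{S1}, and for all reductive groups over curves in \cite{S2}. These constructions leave open the first question about the spaces: \emph{when are they non-empty?}

Answers are known for particular representations. For line bundles with a section, the answer is Bradlow's bound \cite{Br}. For holomorphic triples, the parameter is confined to an explicit interval \cite{BGG}. For Higgs bundles and Hodge bundles there are inequalities of Milnor--Wood and Arakelov type \cite{BCGT}. The closest earlier result concerns chains $E_n\to\cdots\to E_0$ on a curve of genus $g\ge1$. Garc\'\i a-Prada and Heinloth \cite{GH} found necessary conditions, and Bradlow, Garc\'\i a-Prada, Gothen, and Heinloth \cite{BGGH} proved them sufficient when the parameters increase by more than $2g-2$ at each step. Their proof uses the vanishing of obstruction spaces in that range. The problem for general quivers is raised in the introduction of \cite{AG}. Even for chains, the determination of the full parameter region is described as very difficult in \cite[\S2.3]{AGS}.

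We treat all $G$ and $V$ in all dimensions. The answer is obtained by replacing the curvature in the vortex equation by a constant $\nu$ and the section by a vector $x$:
$$
\nu+\mu(x)=\tau .
$$
Holomorphicity of $\phi$ becomes the condition that $x$ has no component of negative weight for $\nu$, the weights being shifted by the degrees of the twisting bundles.

Let us spell this out for a quiver $Q$ with tail and head maps $t$ and $h$. Fix ranks $r_v$ and rational numbers $\sigma_v>0$ for the vertices $v$. A \emph{quiver sheaf}, twisted by line bundles $L_a$, consists of torsion free sheaves $E_v$ of rank $r_v$ and homomorphisms $\phi_a\colon E_{t(a)}\to E_{h(a)}\otimes L_a$. Given rational numbers $\tau_v$, it is \emph{$\tau$-semistable} if
$$
\sum_v\sigma_v\deg F_v\ \le\ \sum_v\tau_v\rk F_v
$$
for all subrepresentations $(F_v)$, with equality for $(E_v)$ itself.

\begin{Thm*}
There is an integer $N\ge1$, depending only on $Q$, $(r_v)$, and $(\sigma_v)$, such that the following conditions on integer vectors $d=(d_v)$, $\ell=(\ell_a)$, $\tau=(\tau_v)$ are equivalent.
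\begin{itemize}
\item[\rm a)] For some $k\ge1$, some polarized manifold carries a $k\tau$-semistable quiver sheaf with $\deg E_v=kd_v$ and $\deg L_a=k\ell_a$.
\item[\rm b)] There are linear maps $x_a\colon\C^{r_{t(a)}}\to\C^{r_{h(a)}}$ and rational diagonal matrices $\nu_v$ of trace $d_v$, such that
$$
\sigma_v\nu_v+\sum_{h(a)=v}x_ax_a^*-\sum_{t(a)=v}x_a^*x_a=\tau_v\cdot{\rm id}\qquad\text{for all }v,
$$
and such that $(x_a)_{ij}=0$ whenever $(\nu_{h(a)})_{ii}+\ell_a<(\nu_{t(a)})_{jj}$.
\item[\rm c)] Every polarized manifold $(X,H)$ with $H$ effective carries an $N\tau$-semistable quiver sheaf with $\deg E_v=Nd_v$ and $L_a=\Oh_X(N\ell_aH)$ in which every $E_v$ is a direct sum of powers of $\Oh_X(H)$.
\end{itemize}
Condition {\rm b)} defines a finite union of rational polyhedral cones, which can be computed by a combinatorial recursion.
\end{Thm*}

In fact, we show that the Harder--Narasimhan type of any semistable object is dominated by a solution $\nu$. This gives the optimal form of boundedness results such as those of \cite{Ni} and \cite{S1}, and of the Bogomolov inequality of \cite{AG}. For quivers on curves, we also prove a criterion without any multiple. It describes the types which occur on $\PP^1$ and shows that they occur on all curves (Theorem~\ref{exact}).

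\begin{Rem*}
The factor $N$ cannot be omitted, even in large genus (Section~\ref{example}). We do not decide, for a given base other than $\PP^1$, exactly which multiples occur, and we do not decide the existence of \emph{stable} objects. Semistability always means slope semistability. On curves this is the notion used in \cite{S1}. In higher dimensions it is implied by the Gieseker-type notion of \cite{S1}, so our necessary conditions apply to those moduli spaces too.
\end{Rem*}

The main proof uses no deformation theory. We regard a bundle as a degree function on the filtrations of its generic fibre. We then deform this function linearly into the one defined by the Harder--Narasimhan filtration. Either semistability persists, and we are in a finite dimensional situation, or we meet a wall and pass to a Levi subgroup. Induction at a wall is familiar from \cite{Th} and \cite{BGGH}, where the parameter moves. Here the parameter stays fixed and the degree function moves. The other ingredients are the work of Kempf \cite{Ke}, Kempf and Ness \cite{KN}, and Ramanan and Ramanathan \cite{RR}, and the calculus of filtrations as in \cite{To} and \cite{Co}.

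\subsection*{Notation}
We work over $\C$. The manifold $X$ is connected, of dimension $n\ge1$, and $H$ is an ample divisor. Degrees are normalized by $\deg F:=c_1(F)H^{n-1}/H^n$. In statements specifically about curves, $H$ is a point. An open subset of $X$ is \emph{big} if its complement has codimension at least two. Polyhedra are defined by finitely many non-strict rational inequalities. Three known results which we use are stated in Section~\ref{aux}.

\section{The set-up and the main results}

\subsection{The constant vortex equation}
Let $G$ be a connected reductive group, with a maximal torus $T$ contained in a Borel subgroup $B$. Set $\ft:=X_*(T)\otimes\Q$, and let $\ft^+$ be the dominant cone. Let $\fz\subset\ft$ be the subspace fixed by the Weyl group, and $\pr\colon\ft\to\fz$ the averaging map. We fix a positive definite, Weyl invariant, rational scalar product on $\ft$. For $\nu,\nu'\in\ft^+$, we write $\nu\le\nu'$ if $(\nu,\la)\le(\nu',\la)$ for all $\la\in\ft^+$. This is the dominance order, and it implies $\pr\nu=\pr\nu'$.

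To account for twisting, we fix a second torus $S$ and set $\fs:=X_*(S)\otimes\Q$. Let $V$ be a representation of $G\times S$, and $Y\subset V$ a closed $(G\times S)$-invariant subvariety. The main case is $Y=V$. Other choices of $Y$ cover, for instance, quivers with relations.

If a rational cocharacter $\xi$ acts on a vector space $W$, then $W^{\xi\ge c}$ denotes the sum of the eigenspaces of weight at least $c$. For $\la\in\ft$, let $P_\la$ be the parabolic subgroup with Lie algebra $\mathfrak g^{\la\ge0}$, and $G_\la$ the centralizer of $\la$.

Choose a maximal compact subgroup $U\subset G$ containing the maximal compact subgroup of $T$, and a $U$-invariant Hermitian product on $V$. Extend the scalar product on $\ft$ to a $U$-invariant one on $\sqrt{-1}\,\fu$. The moment map $\mu\colon V\to\sqrt{-1}\,\fu$ is defined by $(\mu(x),\xi)=\langle\xi x,x\rangle$.

Given $\ell\in\fs$ and $\tau\in\fz$, a pair $(x,\nu)\in Y\times\ft^+$ is a \emph{solution of the constant vortex equation} if
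\begin{equation}\label{cve}
\nu+\mu(x)=\tau\qquad\text{and}\qquad x\in V^{\nu+\ell\ge0}.
\end{equation}
We set
$$
\cS:=\bigl\{\,(\nu,\ell,\tau)\in\ft^+\times\fs\times\fz\ \big|\ \text{(\ref{cve}) holds for some }x\in Y\,\bigr\}.
$$

\subsection{Decorated principal bundles}
Let $\cL$ be a principal $S$-bundle on $X$. A \emph{decorated bundle} $(\cP,\phi)$ consists of a principal $G$-bundle $\cP$ on a big open subset and a section $\phi$ of the bundle with fibre $Y$ associated with $\cP\times\cL$. Its \emph{type} is the pair $(d,\ell)\in\fz\times\fs$ with $\chi(d)=\deg\cP(\chi)$ for all characters $\chi$ of $G$, and $\chi(\ell)=\deg\cL(\chi)$ for all characters $\chi$ of $S$.

\subsubsection*{Semistability}
Let $\la\in\ft^+$, and let $\beta$ be a reduction of $\cP$ to $P_\la$ over a big open subset. The associated $G_\la$-bundle has a degree $d_\beta\in\ft$, defined in the same way. For $\tau\in\fz$, the decorated bundle is \emph{$\tau$-semistable} if
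$$
(d_\beta,\la)\le(\tau,\la)
$$
for all $(\la,\beta)$ such that $\phi$ lies in the subbundle with fibre $V^{\la\ge0}$ determined by $\beta$. Central $\la$ are allowed. We write $\nu_\cP\in\ft^+$ for the Harder--Narasimhan type of $\cP$ (see Proposition~\ref{RR}). It satisfies $\pr\nu_\cP=d$.

\begin{Rem}
Replace $G$ by $G\times\C^*$, where $\C^*$ acts on $V$ by scalars. One then obtains the slope version of the $\delta$-semistability of $\rho$-pairs in \cite{S1}. Up to normalization, $\delta$ is the $\C^*$-component of $\tau-d$.
\end{Rem}

\subsubsection*{The first main result}
\begin{Thm}\label{main1}
{\rm i)} Let $(\cP,\phi)$ be a $\tau$-semistable decorated bundle of type $(d,\ell)$ on any polarized manifold. Then there is a $\nu\in\ft^+$ with
$$
(\nu,\ell,\tau)\in\cS\qquad\text{and}\qquad\nu_\cP\le\nu.
$$
In particular, $\pr\nu=d$.

{\rm ii)} Let $(\nu,\ell,\tau)\in\cS$, with $\nu$ and $\ell$ integral, and assume that $H$ is effective. Let $\cP$ and $\cL$ be the bundles induced from $\Oh_X(H)$ by the cocharacters $\nu$ and $\ell$. Then there is a $\phi$ such that $(\cP,\phi)$ is $\tau$-semistable. It has type $(\pr\nu,\ell)$, and $\nu_\cP=\nu$.
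\end{Thm}

\subsection{Solving the equation}
A \emph{datum} $(\Omega,\Psi,\theta)$ consists of two finite multisets $\Omega,\Psi$ of linear forms on $\ft$ and a vector $\theta\in\ft$. Its \emph{kernel} is the common kernel of all these forms. For $\la\in\ft$, let $\Omega^\la$ and $\Psi^\la$ consist of the forms which vanish at $\la$, and put
$$
c(\la):=\#\{\,\rho\in\Omega\mid\rho(\la)<0\,\}-\#\{\,\alpha\in\Psi\mid\alpha(\la)<0\,\}.
$$
By recursion on $\#\Omega+\#\Psi$, we call the datum \emph{admissible} if
\begin{itemize}
\item[(A1)] $\theta$ is orthogonal to the kernel, and
\item[(A2)] $c(\la)>0$ for every $\la$ outside the kernel for which $(\Omega^\la,\Psi^\la,\theta+\la)$ is admissible.
\end{itemize}
Only finitely many $\la$ have to be tested. Indeed, (A1) for the smaller datum says that $-\la$ is the orthogonal projection of $\theta$ onto the kernel of that datum.

\subsubsection*{The second main result}
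\begin{Thm}\label{main2}
{\rm i)} The set $\cS$ is a finite union of polyhedral cones. If $(\nu,0,\tau)\in\cS$, then $(\nu,\nu)\le(\tau,\nu)$.

{\rm ii)} Assume $Y=V$. For $(\nu,\ell,\tau)\in\ft^+\times\fs\times\fz$, let $\Omega$ be the multiset of $T$-weights of $V^{\nu+\ell\ge0}$, and $\Psi$ the set of roots of $P_\nu$. Then $(\nu,\ell,\tau)\in\cS$ if and only if $(\Omega,\Psi,\tau-\nu)$ is admissible.
\end{Thm}

Part ii) is an instance of the Hesselink--Kirwan--Ness stratification \cite{Kir}, and it is modelled on Reineke's criterion for quiver representations \cite{Re}. Filtered dimension vectors are used for a different moment problem in \cite{BVW}.

\begin{Cor}\label{cor}
{\rm i) (Existence.)} For every lattice in $\fz\times\fs\times\fz$, there is an integer $N\ge1$ such that the following conditions on a lattice point $(d,\ell,\tau)$ are equivalent.
\begin{itemize}
\item[\rm a)] For some $k\ge1$, some polarized manifold carries a $k\tau$-semistable decorated bundle of type $(kd,k\ell)$.
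\item[\rm b)] There is a $\nu$ with $(\nu,\ell,\tau)\in\cS$ and $\pr\nu=d$.
\item[\rm c)] Every polarized manifold with $H$ effective carries an $N\tau$-semistable decorated bundle of type $(Nd,N\ell)$, with $\cP$ and $\cL$ induced from $\Oh_X(H)$ by cocharacters.
\end{itemize}

{\rm ii) (Bogomolov inequality.)} Let $n\ge2$, and let $W$ be a representation of $G$ with weights $\rho_1,\dots,\rho_e$. Let $(\cP,\phi)$ be $\tau$-semistable of type $(d,\ell)$, and let $\mathscr W$ be a torsion free extension of $\cP(W)$ to $X$. Then
$$
\frac{\ch_2(\mathscr W)\,H^{n-2}}{H^n}\ \le\ \frac12\max\Bigl\{\,\sum_i\rho_i(\nu)^2\ \Big|\ (\nu,\ell,\tau)\in\cS,\ \pr\nu=d\,\Bigr\}.
$$
For a suitable multiple of $(d,\ell,\tau)$, equality is attained on every $(X,H)$ with $H$ effective.

{\rm iii) (Parameter region.)} Assume that $\mu(Y)$ contains no non-zero element of $\fz$. Then, for fixed $(d,\ell)$, the parameters $\tau$ for which a $\tau$-semistable decorated bundle of type $(d,\ell)$ exists form a bounded set.
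\end{Cor}

By King's theorem \cite{Ki}, the hypothesis of iii) says that $Y$ has no semistable points for any non-trivial character. For chains, iii) is the boundedness statement conjectured in \cite[\S2.3]{AGS}.

\subsection{The case of quivers}\label{quivers}
For a quiver, we take $G=\prod_v\GL(r_v)$ with the scalar product $\sum_v\sigma_v\tr(\xi_v\xi'_v)$, and $Y=V=\bigoplus_a\Hom(\C^{r_{t(a)}},\C^{r_{h(a)}})$. The torus $S$ scales each arrow separately, and the central parameter has the components $\tau_v/\sigma_v$. A test object $(\la,\beta)$ is a weighted filtration by saturated subrepresentations, so semistability is the notion of the introduction. The theorem stated there follows from Theorem~\ref{main2} and Corollary~\ref{cor}.

A \emph{filtered representation} $(M,F)$ is a complex representation $M=(M_v,x_a)$ of $Q$ with a decreasing $\Q$-filtration $F$ on every $M_v$, such that $x_a(F^c)\subset F^{c-\ell_a}$. For a subspace $M'_v\subset M_v$ with the induced filtration, put $\deg_FM'_v:=\sum_cc\dim\gr_F^cM'_v$. We call $(M,F)$ \emph{$\tau$-semistable} if
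$$
\sum_v\sigma_v\deg_FM'_v\le\sum_v\tau_v\dim M'_v
$$
for all subrepresentations $M'$, with equality for $M$. By Lemma~\ref{KN} below, Condition b) is equivalent to the existence of a $\tau$-semistable filtered representation with $\dim M_v=r_v$ and $\deg_FM_v=d_v$. Recall that $M$ is a \emph{brick} if all its endomorphisms are scalar.

\subsubsection*{The third main result}
\begin{Thm}\label{bricks}
If there is a $\tau$-semistable filtered representation with dimensions $(r_v)$ and degrees $(d_v)$, then there is one which is a direct sum of $\tau$-semistable filtered representations $(M^j,F^j)$ with every $M^j$ a brick.
\end{Thm}

\begin{Ex}[Chains]
The bricks of the quiver $p\to p-1\to\cdots\to0$ are the interval modules. So, for untwisted chains and \emph{arbitrary} parameters, Condition b) takes the following form. There are intervals $I_j\subset\{0,\dots,p\}$, covering each $v$ exactly $r_v$ times, and rational numbers $\nu_{j,v}$ for $v\in I_j$, non-increasing in $v$, such that
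$$
\sum_{j:\,v\in I_j}\nu_{j,v}=d_v\quad\text{for all }v,\qquad
\sum_{v\in I_j,\ v\le w}(\sigma_v\nu_{j,v}-\tau_v)\le0\quad\text{for all }w\in I_j,
$$
with equality for $w=\max I_j$.

For example, let $p=1$, $\sigma_0=\sigma_1=1$, and $r_1<r_0$, and assume $\alpha:=\tau_0-\tau_1\ge0$. An interval with two vertices has the weights $\tau_0-u$ and $\tau_1+u$ with $0\le u\le\alpha/2$, and there are at most $r_1$ such intervals. With $\Delta:=d_0/r_0-d_1/r_1$, the condition becomes $\Delta\le\alpha\le2r_0\Delta/(r_0-r_1)$. This is the interval of \cite{BGG}.
\end{Ex}

\subsubsection*{The fourth main result}
With two integral filtrations in place of one rational filtration, no multiple is needed.

\begin{Thm}\label{exact}
Let $d_v$ and $\ell_a$ be integers, and $\tau_v$ rational numbers with $\sum_v\sigma_vd_v=\sum_v\tau_vr_v$. The following conditions are equivalent.
\begin{itemize}
\item[\rm a)] On $\PP^1$, there is a $\tau$-semistable quiver bundle with $\deg E_v=d_v$ and $L_a=\Oh(\ell_a)$.
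\item[\rm b)] There is a representation $M$ with dimensions $(r_v)$ and two integral filtrations $F,F'$ on every $M_v$, such that $x_a(F^c)\subset F^c$, $x_a(F'^c)\subset F'^{c-\ell_a}$, $\deg_FM_v+\deg_{F'}M_v=d_v$, and
$$
\sum_v\sigma_v\bigl(\deg_FM'_v+\deg_{F'}M'_v\bigr)\le\sum_v\tau_v\dim M'_v
$$
for all subrepresentations $M'$.
\item[\rm c)] For every smooth projective curve $C$ and every $q\in C$, there is a $\tau$-semistable quiver bundle on $C$ with $\deg E_v=d_v$ and $L_a=\Oh_C(\ell_aq)$.
\end{itemize}
\end{Thm}

\section{The proofs}

\subsection{Filtrations and degree functions}
Let $(\cP,\phi)$ be a decorated bundle, $K:=\C(X)$, and $\cG$ the automorphism group of the generic fibre of $\cP$. This is a reductive group over $K$. For a representation $W$ of $G$, it acts on the generic fibre $W_K$ of $\cP(W)$. We trivialize $\cL$ at the generic point, so that $\phi$ becomes a vector $x\in V_K$. We also admit the \emph{constant case}, in which there is no bundle, $K=\C$, $\cG=G$, and $x\in Y$.

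A \emph{filtration} is a class of rational cocharacters $\xi$ of $\cG$ defined over $K$, two being identified if they define the same subspaces $W_K^{\xi\ge c}$ for all $W$ and $c$. It has a parabolic subgroup $\cG(\xi)\subset\cG$ and a type $\bar\xi\in\ft^+$. Filtrations of type $\bar\xi$ correspond to reductions $\beta$ of $\cP$ to $P_{\bar\xi}$ at the generic point, or equivalently over a big open subset. We put $\deg_\cP(\xi):=(d_\beta,\bar\xi)$.

Every maximal $K$-torus of $\cG(\xi)$ contains exactly one representative of $\xi$: this is clear over $\overline K$, and uniqueness makes the representative rational over $K$. By Proposition~\ref{BT}, any two filtrations $\nu,\xi$ therefore have representatives in a common maximal torus. We let $(\nu,\xi)$ be the scalar product of these representatives.

Both numbers can be read off from one vector. For $0\ne w\in W_K$, let $\wt_\nu(w)$ be the largest $c$ with $w\in W_K^{\nu\ge c}$. Let $\deg(w)$ be the degree of the saturated rank one subsheaf of $\cP(W)$ spanned by $w$. Given $\xi$, choose an integer $m>0$ such that $(m\bar\xi,\cdot)$ is a character of $T$, and let $W$ be the irreducible representation with this highest weight. The group $\cG(\xi)$ stabilizes a unique line $Kw_\xi\subset W_K$, and
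\begin{equation}\label{plucker}
m\cdot(\nu,\xi)=\wt_\nu(w_\xi),\qquad m\cdot\deg_\cP(\xi)=\deg(w_\xi).
\end{equation}
In particular, $(\nu,\xi)$ does not depend on the common torus.

Let $I(x)$ be the set of filtrations $\la$ with $x\in V_K^{\la\ge0}$. Call a filtration $\nu$ \emph{compatible} if $x\in V_K^{\nu+\ell\ge0}$. A \emph{degree function} is a function on filtrations of the form
$$
D=c_0\deg_\cP+\sum_{i=1}^kc_i\,(\nu_i,\cdot).
$$
Here the $\nu_i$ are compatible filtrations, and $c_0,\dots,c_k$ are non-negative rational numbers with sum one. In the constant case we require $c_0=0$. We call $D$ \emph{$\tau$-semistable} if
$$
D(\la)\le(\tau,\la)\qquad\text{for all }\la\in I(x).
$$
For $D=\deg_\cP$, this is the semistability of $(\cP,\phi)$.

\begin{Lem}\label{majorant}
For every degree function $D$, there is a compatible filtration $\nu$ with $D\le(\nu,\cdot)$. Equality holds on $\fz$.
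\end{Lem}
\begin{proof}
Let $\nu_0$ be the filtration given by the canonical reduction of $\cP$. By Proposition~\ref{RR}, the graded piece of weight $c$ for $\nu_0$ in any associated bundle is semistable of slope $c$. The subsheaf spanned by $w$ maps non-trivially to the piece of weight $\wt_{\nu_0}(w)$, whence $\deg(w)\le\wt_{\nu_0}(w)$. By (\ref{plucker}), $\deg_\cP\le(\nu_0,\cdot)$. A non-zero section spans a subsheaf of non-negative degree, so the same argument for $G\times S$ shows that $\nu_0$ is compatible.

Next, let $\nu,\nu'$ be compatible filtrations and $s\in[0,1]$ rational. Choose commuting representatives and put $\nu'':=s\nu+(1-s)\nu'$. Decomposition into simultaneous eigenvectors shows that $\nu''$ is compatible and that $\wt_{\nu''}\ge s\wt_\nu+(1-s)\wt_{\nu'}$. By (\ref{plucker}),
$$
(\nu'',\cdot)\ge s(\nu,\cdot)+(1-s)(\nu',\cdot).
$$
Applying this repeatedly to $\nu_0,\dots,\nu_k$ proves the first assertion. The second follows because both sides are linear on $\fz$.
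\end{proof}

\begin{Lem}\label{finite}
There is a finite set $\Gamma\subset\ft^+$, depending only on $G$ and $V$, such that semistability of a degree function has to be checked only on the $\la\in I(x)$ with $\bar\la\in\Gamma$.
\end{Lem}
\begin{proof}
The roots and the $T$-weights of $V$ divide $\ft^+$ into finitely many polyhedral cones. Let $\Gamma$ contain a finite set of generators for each of these cones, including all faces. Let $\la\in I(x)$, and let $C$ be the smallest of the cones which contains $\bar\la$. For $\gamma\in C$, we have $P_{\bar\la}\subset P_\gamma$ and $V^{\bar\la\ge0}\subset V^{\gamma\ge0}$. So the reduction $\beta$ belonging to $\la$ defines filtrations $\la_\gamma\in I(x)$ of type $\gamma$. The function $\deg_\cP(\la_\gamma)=(d_\beta,\gamma)$ is linear in $\gamma$. The same holds for $(\nu_i,\la_\gamma)$, as one sees in a maximal torus of $\cG(\la)\cap\cG(\nu_i)$. Hence the inequality for $\la$ follows from those for the generators of $C$.
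\end{proof}

\subsubsection*{Reaching a wall}
\begin{Lem}\label{wall}
Let $D$ be a $\tau$-semistable degree function, and $\nu$ a compatible filtration with $D\le(\nu,\cdot)$. Assume that $(\nu,\cdot)$ is not $\tau$-semistable. Then there are a $\tau$-semistable degree function $D'\ge D$ and a non-central $\la\in I(x)$ with $D'(\la)=(\tau,\la)$.
\end{Lem}
\begin{proof}
Put $D_s:=(1-s)D+s(\nu,\cdot)$. For $\la\in I(x)$ with $\bar\la\in\Gamma$, consider the affine function $f_\la(s):=D_s(\la)-(\tau,\la)$. It is non-decreasing, and $f_\la(0)\le0$. On filtrations of a fixed type, $(\nu,\cdot)$ and the $(\nu_i,\cdot)$ take finitely many values, and $\deg_\cP$ has bounded denominators. So the $f_\la(1)$ form a finite set, and the $f_\la(0)$ are non-positive with bounded denominators.

By Lemma~\ref{finite}, some $f_\la(1)$ is positive. For each positive value of $f_\la(1)$, there is a largest value of $f_\la(0)$. Hence the zeros of the functions $f_\la$ with $f_\la(1)>0$ have a minimum $s_0$, which is rational and lies in $[0,1)$. Take $D':=D_{s_0}$ and a $\la$ realizing the minimum. Then $D'$ is semistable by Lemma~\ref{finite}. The filtration $\la$ is not central, because $f_\la$ is not constant.
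\end{proof}

\subsubsection*{Passing to a Levi subgroup}
Let $\la\in I(x)$, and put $G':=G_{\bar\la}$. Let $V'\subset V$ be the subspace fixed by $\bar\la$, and $Y':=Y\cap V'$. The reduction belonging to $\la$ induces a $G'$-bundle $\cP'$, and $\cP'(W)=\gr_\la\cP(W)$ for every representation $W$ of $G$. The projection $V^{\bar\la\ge0}\to V'$ is the limit under $\bar\la$, so it maps $Y\cap V^{\bar\la\ge0}$ to $Y'$. Thus $\phi$ induces a decoration $\phi'$ of $\cP'$ with values in $Y'$. Denote its generic value by $x'$.

A filtration $\xi$ induces filtrations on the spaces $\gr_\la W_K$, and these define a filtration $\gr\xi$ for $\cP'$. To see this, represent $\xi$ in a maximal torus of $\cG(\xi)\cap\cG(\la)$ and project to the Levi quotient of $\cG(\la)$. The type of $\gr\xi$ is conjugate to $\bar\xi$ under the Weyl group of $G$. Decomposing $x$ under the same torus, we find that $\gr\xi\in I(x')$ if $\xi\in I(x)$, and that $\gr\xi$ is compatible if $\xi$ is. Therefore
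$$
\gr D:=c_0\deg_{\cP'}+\sum_ic_i\,(\gr\nu_i,\cdot)
$$
is a degree function for $(G',V',Y')$.

\begin{Lem}\label{graded}
{\rm i)} For every filtration $\xi$, we have $(\gr D)(\gr\xi)\ge D(\xi)$.

{\rm ii)} Fix a representative of $\la$, and identify its centralizer with the Levi quotient of $\cG(\la)$. Let $\xi\in I(x')$, represented in this centralizer. For small rational $\eps>0$, we have $\la+\eps\xi\in I(x)$ and
$$
D(\la+\eps\xi)=D(\la)+\eps\,(\gr D)(\xi).
$$

{\rm iii)} If $D$ is $\tau$-semistable and $D(\la)=(\tau,\la)$, then $\gr D$ is $\tau$-semistable.
\end{Lem}
\begin{proof}
i) Let $c:=\wt_\la(w_\xi)$, and let $w'\ne0$ be the image of $w_\xi$ in $\gr^c_\la W_K$. In a maximal torus containing representatives of $\la$ and $\xi$, the vector $w_\xi$ has the extremal weight $(m\xi,\cdot)$. So $w'$ has the weight $(m\gr\xi,\cdot)$, and its line is stabilized by the parabolic subgroup of $\gr\xi$. Hence (\ref{plucker}) holds for $\gr\xi$ with the vector $w'$. By the definition of the induced filtration, $\wt_{\gr\nu_i}(w')\ge\wt_{\nu_i}(w_\xi)$. The saturated subsheaf spanned by $w_\xi$ maps non-trivially to the one spanned by $w'$, so $\deg(w')\ge\deg(w_\xi)$.

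ii) The vector $x$ is the sum of $x'$ and terms of positive $\la$-weight. This gives $\la+\eps\xi\in I(x)$ for small $\eps$. For such $\eps$, the group $\cG(\la+\eps\xi)$ is the preimage in $\cG(\la)$ of the parabolic subgroup of $\xi$. So the reduction of $\cP$ given by $\la+\eps\xi$ and the reduction of $\cP'$ given by $\xi$ have the same Levi bundle. This proves the formula for $\deg_\cP$. A maximal torus of $\cG(\la+\eps\xi)\cap\cG(\nu_i)$ contains representatives of $\nu_i$, $\la$, and $\la+\eps\xi$. They project to $\gr\nu_i$, $\la$, and $\la+\eps\xi$ in the Levi quotient. The formula for $(\nu_i,\cdot)$ follows by bilinearity.

iii) This is immediate from ii).
\end{proof}

\subsection{Filtrations and the moment map}
The next lemma is a form of the Kempf--Ness theorem. We include the proof, because we have to descend from $K$ to $\C$.

\begin{Lem}\label{KN}
{\rm i)} If $\nu$ is a compatible filtration and $(\nu,\cdot)$ is $\tau$-semistable, then $(\bar\nu,\ell,\tau)\in\cS$.

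{\rm ii)} Let $(x,\nu)$ be a solution of {\rm(\ref{cve})}, and $K$ any extension field of $\C$. Then $(\nu,\la)\le(\tau,\la)$ for every filtration $\la$ of $G_K$ with $x\in V_K^{\la\ge0}$.
\end{Lem}
\begin{proof}
Choose an integer $m>0$ such that $(m(\bar\nu-\tau),\cdot)$ is a character of $T$. Let $W$ be the irreducible representation with this highest weight, equipped with a $U$-invariant Hermitian product, and let $w_0$ be a highest weight vector of length one. Then
\begin{equation}\label{hw}
\langle\xi w_0,w_0\rangle=m\,(\bar\nu-\tau,\xi)\qquad\text{for }\xi\in\sqrt{-1}\,\fu,
\end{equation}
with the invariant scalar product on $\sqrt{-1}\,\fu$ on the right.

i) Let $w\in W_K$ span the line stabilized by $\cG(\nu)$. For $\la\in I(x)$, we have $\wt_\la(w)=m\bigl((\nu,\la)-(\tau,\la)\bigr)\le0$. So no cocharacter defined over $K$ moves $(x,w)$ to a limit in $V_K\times\{0\}$. By Proposition~\ref{Kempf}, the closure of the geometric orbit of $(x,w)$ does not meet this subspace.

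Trivialize $\cP$ over $\overline K$ in such a way that $\nu=\bar\nu$, so that $w$ is a multiple of $w_0$. There is an invariant polynomial $f$ on $V\times W$, homogeneous of some degree $k\ge1$ in the second variable, with $f(x,w_0)\ne0$. Since invariants commute with field extensions, we may take $f$ with complex coefficients. Now $x$ is a $\overline K$-point of the complex variety $Y\cap V^{\bar\nu+\ell\ge0}$. Hence this variety has a complex point $x_0$ with $f(x_0,w_0)\ne0$.

Let $Z\subset V\times W$ be the closure of $G\cdot(x_0,w_0)$. As $f$ is a non-zero constant on $Z$, there are $e,c>0$ with $|z|^k(1+|y|)^e\ge c$ for all $(y,z)\in Z$. Thus the function
$$
(y,z)\longmapsto|y|^2+\frac2m\log|z|
$$
has compact sublevel sets on $Z$, and it attains its minimum at some $(y,z)$. The orbit $G\cdot[w_0]=U\cdot[w_0]\cong G/P_{\bar\nu}$ is closed in the projective space of lines in $W$. After acting by $U$, we may therefore assume $z\in\C^*w_0$. The set $G\times_{P_{\bar\nu}}(Y\cap V^{\bar\nu+\ell\ge0})$ is closed in $V\times G/P_{\bar\nu}$, so $y\in Y\cap V^{\bar\nu+\ell\ge0}$. Differentiating along $\sqrt{-1}\,\fu$ and using (\ref{hw}), we get $\mu(y)+\bar\nu-\tau=0$.

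ii) First let $K=\C$, and represent $\la$ by an element of $\sqrt{-1}\,\fu$. The smallest weight occurring in $w_0$ is at most the mean weight. With (\ref{hw}) and (\ref{cve}), this gives
$$
m\bigl((\nu,\la)-(\tau,\la)\bigr)=\wt_\la(w_0)\le\langle\la w_0,w_0\rangle=-m\langle\la x,x\rangle\le0.
$$
In general, the filtrations of a given type which satisfy $x\in V^{\la\ge0}$ and violate the inequality are the points of a closed complex subvariety of $G/P_{\bar\la}$. It has no complex point, and hence no $K$-point.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
We prove a statement about all degree functions, because this class is stable under the steps of the induction.

\begin{Prop}\label{dominate}
Let $D$ be a $\tau$-semistable degree function. Then there is a $\nu\in\ft^+$ with $(\nu,\ell,\tau)\in\cS$ and $D(\xi)\le(\nu,\bar\xi)$ for all filtrations $\xi$.
\end{Prop}
\begin{proof}
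We use induction on $\dim G$. Recall that the scalar product of two elements of $\ft$ is at most that of their dominant conjugates.

Let $\nu_1$ be a filtration as in Lemma~\ref{majorant}. If $(\nu_1,\cdot)$ is $\tau$-semistable, then $\nu:=\bar\nu_1$ has the required properties, by Lemma~\ref{KN}~i).

Otherwise, take $D'$ and $\la$ as in Lemma~\ref{wall}. By Lemma~\ref{graded}~iii), $\gr D'$ is a $\tau$-semistable degree function for the proper Levi subgroup $G'=G_{\bar\la}$. By induction, there is a solution $(y,\nu')$ for $(G',V',Y')$ such that $(\gr D')(\xi')\le(\nu',\bar\xi')$ for all filtrations $\xi'$, types being taken with respect to $G'$. The vector $y$ is fixed by $\bar\la$, so $\mu(y)$ commutes with $\bar\la$. Thus the moment maps of $G$ and $G'$ agree at $y$. Acting by a representative in $U$ of a Weyl group element, we obtain a solution for $G$ whose second entry $\nu$ is the dominant conjugate of $\nu'$. Finally, Lemma~\ref{graded}~i) gives
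$$
D(\xi)\le D'(\xi)\le(\gr D')(\gr\xi)\le\bigl(\nu',\overline{\gr\xi}\bigr)\le(\nu,\bar\xi).\qedhere
$$
\end{proof}

To prove Part i) of the theorem, apply this to $D=\deg_\cP$. Let $\gamma\in\ft^+$, and let $\gamma'$ be its average under the Weyl group of $G_{\nu_\cP}$. Then $\gamma-\gamma'$ is a non-negative combination of the simple coroots of $G_{\nu_\cP}$. These pair non-positively with the remaining simple roots, so $\gamma'$ is dominant. The canonical reduction therefore defines a filtration of type $\gamma'$, and its degree is $(\nu_\cP,\gamma')$. Hence
$$
(\nu_\cP,\gamma)=(\nu_\cP,\gamma')\le(\nu,\gamma')\le(\nu,\gamma),
$$
which means $\nu_\cP\le\nu$.

For Part ii), let $(x,\nu)$ be a solution. Write $x=\sum_{k\ge0}x_k$, where $x_k$ has weight $k$ for $\nu+\ell$. The bundle with fibre $V$ is $\bigoplus_kV_k\otimes\Oh_X(kH)$, where $V_k$ is the weight space. Let $f_H$ be the canonical section of $\Oh_X(H)$, and put
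$$
\phi:=\sum_{k\ge0}x_k\otimes f_H^k .
$$
In the trivialization given by $f_H$ outside $H$, the section $\phi$ is the constant $x$. In particular, it takes its values in $Y$. In the same trivialization, the canonical reduction of $\cP$ is the constant filtration $\nu$. For $\la\in I(x)$, the proof of Lemma~\ref{majorant} and Lemma~\ref{KN}~ii) give
$$
\deg_\cP(\la)\le(\nu,\la)\le(\tau,\la).
$$
So $(\cP,\phi)$ is $\tau$-semistable.\qed

\subsection{Proof of Theorem~\ref{main2}}\label{polyhedral}
We work in the constant case. For $x\in Y$, let $\cS_x$ be the set of $(\nu,\ell,\tau)\in\ft^+\times\fs\times\fz$ such that $x\in V^{\nu+\ell\ge0}$ and $(\nu,\la)\le(\tau,\la)$ for all $\la\in I(x)$. By Lemma~\ref{KN},
$$
\cS=\bigcup_{x\in Y}\cS_x .
$$

i) The first condition says $\rho(\nu+\ell)\ge0$ for the $(T\times S)$-weights $\rho$ occurring in $x$. By the Bruhat decomposition, every filtration $\la$ is $B$-conjugate to some $\la'\in\ft$, and then $(\nu,\la)=(\nu,\la')$ for all $\nu\in\ft^+$. By Lemma~\ref{finite}, the second condition is a system of inequalities $(\tau-\nu,\la')\ge0$, with $\la'$ ranging over some of the Weyl conjugates of elements of $\Gamma$. So every $\cS_x$ is a polyhedral cone, and only finitely many different cones occur. If $\ell=0$, then $\nu\in I(x)$, whence $(\nu,\nu)\le(\tau,\nu)$.

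ii) Put $R:=V^{\nu+\ell\ge0}$, $P:=P_\nu$, and $\theta:=\tau-\nu$. Call $x\in R$ semistable if $(\nu,\ell,\tau)\in\cS_x$. This is an open condition: by the Hilbert--Mumford criterion, it says that $f(x,w_0)\ne0$ for some invariant $f$ as in the proof of Lemma~\ref{KN}. We show by induction on $\#\Omega+\#\Psi$ that semistable points exist if and only if the datum is admissible. If $\la$ lies in the kernel, then $\pm\la\in I(x)$ for all $x\in R$. So (A1) is necessary, and we may assume it.

For $x\in R$, consider the function
$$
g(\xi):=(\nu,\xi)-(\tau,\xi)-\tfrac12(\xi,\xi),\qquad\xi\in I(x).
$$
The set $I(x)$ is a union of $P$-conjugates of finitely many polyhedral cones in $\ft$, and on each of them $g$ is given by $-(\theta,\xi)-\frac12(\xi,\xi)$. So $g$ attains its maximum.

Let $\la\in\ft\cap I(x)$, and let $x'$ be the component of $x$ of weight zero. We claim that $\la$ is a maximum of $g$ if and only if $x'$ is semistable for $G_\la$ with the parameter $\tau+\la$, and that the maximum is then unique. If $\la$ is a maximum, differentiate $g(\la+\eps\xi)$ by means of Lemma~\ref{graded}~ii). This gives $(\nu,\xi)\le(\tau+\la,\xi)$ for all $\xi\in I(x')$. Conversely, assume that $x'$ is semistable for $\tau+\la$. Testing with $\pm\la$ gives $g(\la)=\frac12(\la,\la)$. For $\xi\in I(x)$, Lemma~\ref{graded}~i) yields
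$$
(\nu,\xi)\le(\nu,\gr\xi)\le(\tau+\la,\gr\xi)=(\tau,\xi)+(\la,\xi).
$$
Thus $g(\xi)\le g(\la)-\frac12|\la-\xi|^2$, the difference being formed in a common torus. This proves the claim.

For $0\ne\la\in\ft$, let $R_\la$ be the open set of those $x\in R^{\la\ge0}$ for which $x'$ is semistable for $G_\la$ and $\tau+\la$. By the claim, the unstable locus in $R$ is the union of the sets $P\cdot R_\la$, and $P\times_{P\cap P_\la}R_\la\to R$ is injective. If $R_\la\ne\varnothing$, the codimension of $P\cdot R_\la$ in $R$ is therefore
$$
\dim\bigl(R/R^{\la\ge0}\bigr)-\dim\bigl(P/(P\cap P_\la)\bigr)=c(\la).
$$
If $\la$ lies in the kernel, then $\theta+\la$ violates (A1), and $R_\la$ is empty. Otherwise, by induction, $R_\la$ is non-empty exactly when $(\Omega^\la,\Psi^\la,\theta+\la)$ is admissible. This happens for finitely many $\la$. Since $R$ is irreducible and the unstable locus is closed, semistable points exist if and only if (A2) holds.\qed

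\subsection{Proof of Corollary~\ref{cor}}
i) Condition a) implies b) by Theorem~\ref{main1}~i), because $\cS$ is a cone. It is clear that c) implies a). Now choose integral generators for each of the finitely many cones $\cS_x$. A point $(d,\ell,\tau)$ satisfying b) lies in the image of one of these cones under $(\nu,\ell,\tau)\mapsto(\pr\nu,\ell,\tau)$. By Carath\'eodory's theorem, it is a non-negative combination of linearly independent images of generators. If the point lies in the given lattice, the coefficients have a common denominator $N$ which does not depend on the point. So $N(d,\ell,\tau)$ has an integral preimage in $\cS$, and Theorem~\ref{main1}~ii) gives c).

ii) By Theorem~\ref{main2}~i), $(\nu,0,0)\in\cS$ only for $\nu=0$. So the $\nu$ in question form a finite union of bounded polyhedra, and the convex function $q(\nu):=\sum_i\rho_i(\nu)^2$ attains its maximum at a rational vertex. For a semistable torsion free sheaf $F$ of rank $r$ and slope $s$, Bogomolov's inequality \cite[Theorem 7.3.1]{HL} and the Hodge index theorem give
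$$
\ch_2(F)H^{n-2}\le\frac{c_1(F)^2H^{n-2}}{2r}\le\frac{rs^2}{2}\,H^n .
$$
The Harder--Narasimhan slopes of $\mathscr W$ are the $\rho_i(\nu_\cP)$. Summing over the graded pieces, we get $\ch_2(\mathscr W)H^{n-2}\le\frac12q(\nu_\cP)H^n$. If $\nu_\cP\le\nu$, then $\nu_\cP$ lies in the convex hull of the Weyl orbit of $\nu$, so $q(\nu_\cP)\le q(\nu)$. The inequality thus follows from Theorem~\ref{main1}~i). Equality holds for the bundles of Theorem~\ref{main1}~ii), formed with an integral multiple of a maximizing $(\nu,\ell,\tau)$.

iii) The pairs $(\nu,\tau)$ with $(\nu,\ell,\tau)\in\cS$ and $\pr\nu=d$ form a finite union of polyhedra. A direction of recession $(\nu,\tau)$ of one of them satisfies $(\nu,0,\tau)\in\cS$ and $\pr\nu=0$. Then $(\nu,\nu)\le(\tau,\nu)=0$. So $\nu=0$ and $\tau\in\mu(Y)$, whence $\tau=0$. The polyhedra are therefore bounded, and Theorem~\ref{main1}~i) applies.\qed

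\subsection{Proof of Theorem~\ref{bricks}}
A $\tau$-semistable filtered representation is a point $x\in V$ with a compatible filtration $\nu$ such that $(\nu,\cdot)$ is $\tau$-semistable. Direct summands of such an object are again $\tau$-semistable. By induction on $\sum_vr_v$, we may therefore assume that no such object with the given dimensions and degrees is a non-trivial direct sum.

This assumption has the following consequence.
\begin{itemize}
\item[$(*)$] If a $\tau$-semistable degree function $D$ in the constant case has the given degrees on $\fz$, then $D(\la)<(\tau,\la)$ for all non-central $\la\in I(x)$.
\end{itemize}
Indeed, in the case of equality, Lemma~\ref{graded}~iii) and Proposition~\ref{dominate} would give a solution with the same degrees for the proper Levi subgroup $G_{\bar\la}$. This is a non-trivial direct sum.

Fix a representation $M$, given by $x$, which has a semistable filtration $\nu$ with the given degrees. Choose $\nu$ with $(\nu,\nu)$ minimal. This is possible because the types of these filtrations form a finite union of polyhedra, cut out of the cones $\cS_{gx}$, $g\in G$. We show that $M$ is a brick.

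First, an endomorphism $e$ of $M$ which preserves the filtration is scalar. Otherwise, after subtracting an eigenvalue, its kernel and image are proper non-zero subrepresentations. Their dimensions add up to those of $M$, and their degrees add up to at least those of $M$. This contradicts the strict inequalities $(*)$.

If $M$ is not a brick, it has a non-scalar automorphism $g$, and then $g\nu\ne\nu$. The degree function $D:=\frac12(\nu,\cdot)+\frac12(g\nu,\cdot)$ is $\tau$-semistable. Let $\nu'$ be the midpoint of commuting representatives of $\nu$ and $g\nu$. By the proof of Lemma~\ref{majorant}, $\nu'$ is compatible, has the given degrees, and satisfies $D\le(\nu',\cdot)$. Since $(\nu',\nu')<(\nu,\nu)$, the function $(\nu',\cdot)$ is not semistable. Lemma~\ref{wall} now contradicts $(*)$.\qed

\subsection{Proof of Theorem~\ref{exact}}
It is clear that c) implies a).

\subsubsection*{Condition b) implies c)}
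Choose a point $p\ne q$ of $C$. Represent $F$ and $F'$ by commuting cocharacters $\xi$ and $\eta$, with simultaneous eigenspaces $M_v^{i,j}$, and put
$$
E_v:=\bigoplus_{i,j}M_v^{i,j}\otimes\Oh_C(ip+jq).
$$
By the assumptions on $F$ and $F'$, the constant maps $x_a$ extend to homomorphisms $E_{t(a)}\to E_{h(a)}(\ell_aq)$. We have $\deg E_v=d_v$. Let $\cP$ be the corresponding principal bundle. The inequalities in b) say that $(\xi,\la)+(\eta,\la)\le(\tau,\la)$ for all filtrations $\la\in I(x)$ defined over $\C$.

Now let $\la\in I(x)$ be defined over $\C(C)$, and take $W$ and $m$ for $\la$ as in (\ref{plucker}). The vector $w_\la$ spans a line subbundle $\mathscr N\subset W\otimes\Oh_C$, of degree $-e$, say. Let $s_{i,j}\in H^0(\mathscr N^{-1})\otimes W^{i,j}$ be the components of the inclusion, and put
$$
A:=\min\bigl(i+\ord_ps_{i,j}\bigr),\qquad A':=\min\bigl(j+\ord_qs_{i,j}\bigr),
$$
the minima being taken over the non-zero $s_{i,j}$. The line subbundle of $\cP(W)$ spanned by $w_\la$ is $\mathscr N(Ap+A'q)$, so
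$$
m\deg_\cP(\la)=A+A'-e .
$$
The filtration $\la$ is a morphism $C\to G/P_{\bar\la}$. Its value $\la_p$ at $p$ lies in $I(x)$, because this is a closed condition. If $s_{i,j}(p)\ne0$, then $i\ge A$ and $j\ge A'-\ord_qs_{i,j}\ge A'-e$. By (\ref{plucker}), $m(\xi,\la_p)\ge A$ and $m(\eta,\la_p)\ge A'-e$. Therefore
$$
\deg_\cP(\la)\le(\xi,\la_p)+(\eta,\la_p)\le(\tau,\la_p)=(\tau,\la).
$$

\subsubsection*{Condition a) implies b)}
We use the main theorem of \cite{S1} on quivers. It states that the polystable quiver bundles of a given type have a quasi-projective moduli space, constructed as a GIT quotient, and that the generalized Hitchin map, defined by the traces along oriented cycles, is projective. Multiply all the homomorphisms of a semistable quiver bundle by a scalar tending to zero. The traces tend to zero, so the locus $\mathscr D_0$ where all traces vanish is non-empty. It is also projective.

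The group $\C^*$ acts on $\PP^1$ and on the line bundles $\Oh(\ell_a\cdot\infty)$, and hence on $\mathscr D_0$. By Borel's fixed point theorem, there is a polystable $E$ with $u^*E\cong E$ for all $u\in\C^*$. Since $\C^*$ has no non-trivial finite quotient, every stable summand $E'$ has the same property. The pairs consisting of $u\in\C^*$ and an isomorphism $u^*E'\to E'$ form an algebraic group. It is an extension of $\C^*$ by ${\rm Aut}(E')=\C^*$, so it is a torus, and the extension splits. Thus $E$ carries a $\C^*$-linearization.

We now use the description of equivariant bundles by filtrations \cite{Kl}. Let $z$ be the coordinate on $\PP^1$, and $M_v$ the space of invariant sections of $E_v$ over $\C^*$. Then $E_v|_{\C^*}=M_v\otimes\Oh$, and the $\phi_a$ are constant maps $x_a$. Put
$$
F^c:=\{\,y\in M_v\mid z^{-c}y\text{ is regular at }0\,\},\qquad
F'^c:=\{\,y\in M_v\mid z^{c}y\text{ is regular at }\infty\,\}.
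$$
Regularity of $\phi_a$ gives $x_a(F^c)\subset F^c$ and $x_a(F'^c)\subset F'^{c-\ell_a}$. A subspace $M'_v\subset M_v$ spans a subbundle of degree $\deg_FM'_v+\deg_{F'}M'_v$. Semistability of $E$ gives b).\qed

\section{Appendix: Three known results}\label{aux}

\subsection{Pairs of parabolic subgroups}
\begin{Prop}[{\cite[Proposition 20.7]{Bo}}]\label{BT}
Two parabolic $K$-subgroups of a connected reductive group over a field $K$ contain a common maximal torus defined over $K$.
\end{Prop}

\subsection{The rational Hilbert--Mumford criterion}
\begin{Prop}[{\cite[\S4]{Ke}}]\label{Kempf}
Let a connected reductive group over a perfect field $K$ act linearly on a $K$-vector space. Let $Z$ be a closed invariant $K$-subvariety and $y$ a $K$-point. If the closure of the geometric orbit of $y$ meets $Z$, then there is a cocharacter $\la$ defined over $K$ such that $\lim_{u\to0}\la(u)y$ exists and lies in $Z$.
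\end{Prop}

\subsection{The canonical reduction}
\begin{Prop}[\cite{AAB}, \cite{RR}]\label{RR}
Let $\cP$ be a principal $G$-bundle on a big open subset of $X$. There are a unique $\nu_\cP\in\ft^+$ and a unique reduction of $\cP$ to $P_{\nu_\cP}$ over a big open subset whose Levi bundle is semistable of degree $\nu_\cP$. For every representation $W$ of $G$, the graded piece of weight $c$ in the induced filtration of $\cP(W)$ is zero or semistable of slope $c$.
\end{Prop}

\section{Appendix: The multiple is needed on every curve}\label{example}
Take the untwisted quiver with arrows $a\colon1\to2$, $b\colon2\to4$, $c\colon1\to3$, $e\colon3\to4$, and put
$$
\sigma_v=1,\qquad r=(2,2,2,2),\qquad d=(1,2,2,1),\qquad\tau=(-3m,\ m+1,\ m+1,\ m+1),
$$
with $m$ a large integer. We show that Condition b) of the introduction holds, but that no curve carries a $\tau$-semistable quiver bundle of this type.

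Consider the representation with dimensions $(1,1,1,1)$ in which only $b$ vanishes, and give it the weights $(\frac12,\frac32,\frac12,\frac12)$. It is generated at the vertex $1$, so it is $\tau$-semistable. The same holds for its mirror image, in which only $e$ vanishes. The direct sum of the two has the degrees $d$.

Suppose that $E$ is a $\tau$-semistable quiver bundle of this type on a curve. Its Harder--Narasimhan filtration $\nu_0$ lies in $I(x)$, so $(\nu_0,\nu_0)\le\sum_v\tau_vd_v=2m+5$. Thus all Harder--Narasimhan slopes of the $E_v$ have absolute value at most $R:=\sqrt{2m+5}$. Let $F\subset E_1$ be either $E_1$ or the kernel of a homomorphism $E_1\to E_4$ of rank one. The slopes of $F$ are at least $-R$, so the subrepresentation generated by $F$ has total degree at least $-8R$. Its ranks at the vertices $2,3,4$ add up to at least $3\rk F$, for otherwise semistability would give $-8R\le5-m$.

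Taking $F=E_1$, we see that $a$ and $c$ are injective and that the images of $ba$ and $ec$ span $E_4$ generically. The determinants of $b$ and $e$ are sections of line bundles of degree $-1$, so they vanish. Hence $ba$ and $ec$ have rank one and generically distinct images. Their kernels $A:=\ker(ba)$ and $A'':=\ker(ec)$ are distinct too, since a common kernel would generate a subrepresentation with ranks $(1,1,1,0)$. So $u:=ba+ec$ is injective. It is an isomorphism, because $d_1=d_4$.

Now $u^{-1}ba$ is a projection, and we obtain
$$
E_1=A\oplus A'',\qquad E_2=\ker b\oplus aA'',\qquad E_3=cA\oplus\ker e,\qquad E_4=uA\oplus uA''.
$$
The first summands form a direct summand of $E$ with ranks $(1,1,1,1)$ and total degree $4\deg A+1$. Semistability forces this degree to equal $\sum_v\tau_v=3$, which is impossible.

\begin{thebibliography}{99}
\bibitem{AG} L.~\'Alvarez-C\'onsul, O.~Garc\'\i a-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm.\ Math.\ Phys.\ 238 (2003), 1--33.
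\bibitem{AGS} L.~\'Alvarez-C\'onsul, O.~Garc\'\i a-Prada, A.~Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int.\ Math.\ Res.\ Pap.\ (2006); arXiv:math/0512498.
\bibitem{AAB} B.~Anchouche, H.~Azad, I.~Biswas, \emph{Harder--Narasimhan reduction for principal bundles over a compact K\"ahler manifold}, Math.\ Ann.\ 323 (2002), 693--712.
\bibitem{BVW} V.~Baldoni, M.~Vergne, M.~Walter, \emph{Horn conditions for quiver subrepresentations and the moment map}, arXiv:1901.07194.
\bibitem{Ba} D.~Banfield, \emph{Stable pairs and principal bundles}, Q.\ J.\ Math.\ 51 (2000), 417--436.
\bibitem{BCGT} O.~Biquard, B.~Collier, O.~Garc\'\i a-Prada, D.~Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos.\ Math.\ 159 (2023).
\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{Br} S.~Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm.\ Math.\ Phys.\ 135 (1990), 1--17.
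\bibitem{BGG} S.~Bradlow, O.~Garc\'\i a-Prada, P.~Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math.\ Ann.\ 328 (2004), 299--351.
\bibitem{BGGH} S.~Bradlow, O.~Garc\'\i a-Prada, P.~Gothen, J.~Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to ${\rm U}(p,q)$-Higgs bundles}, arXiv:1703.06168.
\bibitem{Co} C.~Cornut, \emph{Filtrations and buildings}, Mem.\ Amer.\ Math.\ Soc.\ 266 (2020).
\bibitem{GH} O.~Garc\'\i a-Prada, J.~Heinloth, \emph{The $y$-genus of the moduli space of ${\rm PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math.\ J.\ 162 (2013), 2731--2749.
\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.\ 108 (1978), 299--316.
\bibitem{KN} G.~Kempf, L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math.\ 732, Springer, 1979, 233--243.
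\bibitem{Ki} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Q.\ J.\ Math.\ 45 (1994), 515--530.
\bibitem{Kir} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{Kl} A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math.\ USSR Izv.\ 35 (1990), 337--375.
\bibitem{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc.\ London Math.\ Soc.\ 62 (1991), 275--300.
\bibitem{RR} S.~Ramanan, A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math.\ J.\ 36 (1984), 269--291.
\bibitem{Re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent.\ Math.\ 152 (2003), 349--368.
\bibitem{S1} A.~Schmitt, \emph{Moduli for decorated tuples of sheaves and representation spaces for quivers}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 115 (2005), 15--49.
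\bibitem{S2} A.~Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.
\bibitem{Th} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent.\ Math.\ 117 (1994), 317--353.
\bibitem{To} B.~Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math.\ J.\ 83 (1996), 79--104.
\end{thebibliography}

\end{document}
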